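\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\pf}{\medskip\noindent{\bf Proof.}~~}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Tur\'an number for a typical graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
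\maketitle

\begin{abstract}
If $\chi(H)=p+1\ge3$, then the Tur\'an number $ex(n,H)$ exceeds the size of the Tur\'an graph $T_p(n)$ by $o(n^2)$. Most exact results concern graphs $H$ whose decomposition family contains a forest, and for these the excess is $O(n)$. In this paper, we find the behavior of the excess for a typical graph. Let $\omega(h)\to\infty$ arbitrarily slowly. For all $h$ outside a set of density zero and almost every graph $H$ on $h$ vertices, the excess lies between $n^{2-\omega(h)/\log_2h}$ and $n^{2-1/(2\log_2h)}$ for large $n$, and $\omega$ cannot be replaced by a constant. Moreover, $H$ has no critical edge or vertex and has no forest in its decomposition family, which also determines its chromatic threshold. The main step is a sharp bound on how much the chromatic number of $G(h,1/2)$ drops when an adversary deletes $O(\log h)$ vertices.
\end{abstract}

\section{Introduction}

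For a graph $G$, let $e(G)$, $\alpha(G)$ and $\chi(G)$ be its size, independence number and chromatic number. For $S\subseteq V(G)$, we write $G[S]$ and $G-S$ for the subgraphs induced by $S$ and by $V(G)\setminus S$. A {\it $q$-coloring} of $G$ is a partition of $V(G)$ into at most $q$ independent sets, called {\it classes}. An edge or a vertex is {\it critical} if deleting it lowers the chromatic number. We write $\log$ for $\log_2$, and $G(n,1/2)$ for the uniformly random graph on $[n]=\{1,\ldots,n\}$.

The Tur\'an number $ex(n,H)$ is the largest size of an $n$-vertex graph with no copy of $H$. Let $T_p(n)$ be the balanced complete $p$-partite graph on $n$ vertices. By the Erd\H{o}s--Stone--Simonovits Theorem \cite{ESi,ESt}, $ex(n,H)=e(T_p(n))+o(n^2)$ when $\chi(H)=p+1$. The error term is governed by the following family, due to Simonovits \cite{Si74}.

\begin{definition}
Let $\chi(H)=p+1\geq 3$. The decomposition family $\cM(H)$ consists of the minimal graphs $M$ for which adding a copy of $M$ inside one part of a large $T_p(n)$ creates a copy of $H$.
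\end{definition}

A general upper bound has been known since the 1960s.

\begin{Theorem}(Erd\H{o}s \cite{Er68} and Simonovits \cite{Si68})\label{upper}
If $\chi(H)=p+1\geq 3$ and some $(p+1)$-coloring of $H$ has a class of size $s$, then $ex(n,H)\le e(T_p(n))+O(n^{2-1/s})$.
\end{Theorem}

For special graphs the truth is far below this bound. Simonovits \cite{Si68} proved that $ex(n,H)=e(T_p(n))$ for large $n$ if $H$ has a critical edge, and in \cite{Si74} he described an extremal graph whenever $\cM(H)$ contains a linear forest. The exact results for friendship graphs \cite{EFGG} and for edge blow-ups \cite{Liu,Yuan} also concern graphs with a forest in $\cM(H)$. Zhu and Chen \cite{ZC} determined the Tur\'an number of the good odd-balloonings of trees, whose decomposition families contain a matching.

These results lead to the question of what happens for most graphs. Does a typical graph have a critical edge, or at least a forest in its decomposition family? How large is its error term? To our knowledge these questions have not been answered. They ask whether a small change to $H=G(h,1/2)$ can save one or two colors. Heckel \cite{He18} located $\chi(H)$ within $o(h/\log^2h)$ colors, and Kang and McDiarmid \cite{KM} showed that deleting $o(h\log h)$ edges lowers it by only $o(h/\log h)$. No estimate of $\chi(H)$ by a function of $h$ can be accurate to one color for all $h$, because its fluctuations are at least $h^{1/2-o(1)}$ infinitely often \cite{He21,HR}.

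Our main result shows that a typical graph is close to the extreme allowed by Theorem \ref{upper}.

\begin{Theorem}\label{main}
Let $\omega=\omega(h)\to\infty$. There is a set $\mathcal{D}$ of positive integers of natural density $1$ such that, as $h\to\infty$ in $\mathcal{D}$, a proportion $1-o(1)$ of the graphs $H$ on $[h]$ have the following properties, where $p=\chi(H)-1$.

(1) For all sufficiently large $n$,
$$e(T_p(n))+n^{2-\omega/\log h}\le ex(n,H)\le e(T_p(n))+n^{2-1/(2\log h)}.$$

(2) Every member of $\cM(H)$ has a subgraph of average degree at least $(\log h)/\omega$.

(3) Deleting at most $(\log h)/\omega$ vertices or edges never lowers $\chi(H)$.
\end{Theorem}

Thus, for almost all orders, the theorems that assume a critical edge or a forest in $\cM(H)$ cover a vanishing proportion of graphs. Allen et al. \cite{ABGKM} proved that the chromatic threshold of $H$ equals $1-1/p$ exactly when $\cM(H)$ contains no forest. Hence Theorem \ref{main} also shows that $1-1/p$ is the typical value of the chromatic threshold.

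We deduce Theorem \ref{main} from a result on random graphs. For a family $\cF$ of graphs, closed under isomorphism, let
$$D_{\cF}(H)=\max\{\chi(H)-\chi(H-S)~|~S=\emptyset\text{ or }H[S]\in\cF\}.$$

\begin{Theorem}\label{drop}
Fix $x>0$. Suppose that for all large $h$ and all $s\geq 1$, the expected number of $s$-sets of $G(h,1/2)$ inducing a member of $\cF_h$ is at most $h^{x\log h-s}$. Then, as $N\to\infty$,
$$\frac1N\sum_{h=N}^{2N-1}\E\, D_{\cF_h}\big(G(h,1/2)\big)\le \frac x2+o(1).$$
\end{Theorem}

The constant $1/2$ is best possible: the edgeless graphs satisfy the hypothesis for every $x>2$, and for them the drop is always $1$.

We prove Theorem \ref{drop} without locating the chromatic number to within one color. We first show that a few further deletions turn one $q$-coloring of $H-S$ into many very different ones. These allow us to exchange the deleted vertices, one for one, with almost random vertices, whose effect can be found by averaging over $h$. Several ingredients come from earlier work. First moments of partial colorings appear in \cite{He18,HP}, and planted independent sets in \cite{He21,HR}. Lemmas \ref{good}, \ref{layer} and \ref{many} adapt the overlap gap method of Gamarnik and Sudan \cite{GS}, with resampling as in \cite{CGPR} and with sequences of solutions as in \cite{Wein}.

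Section 2 collects the preliminaries and Section 3 studies near-optimal colorings. Theorems \ref{drop} and \ref{main} are proved in Sections 4 and 5. In Section 6 we show that $\omega$ cannot be a constant.

\section{Preliminaries}

No Tur\'an number occurs in Sections 2--4. There $n$ is the order of $\Gamma=G(n,1/2)$ and is assumed large, and ``w.h.p.'' means with probability $1-n^{-\Omega(1)}$. Put $L=\log n$ and $\bar\chi(n)=\E\chi(\Gamma)$.

\begin{Lemma}(Heckel \cite{He18}, Shamir and Spencer \cite{SS})\label{chi}
We have
$$\bar\chi(n)=\frac{n}{2L-2\log L-2+o(1)}\quad\text{and}\quad \Prob\big(|\chi(\Gamma)-\bar\chi(n)|\ge t\big)\le2e^{-t^2/(2n)}.$$
\end{Lemma}

The estimate in \cite{He18} is stated for $\chi(\Gamma)$, with probability tending to $1$. It passes to the mean by the second inequality.

\begin{Lemma}(Talagrand \cite{Ta})\label{tal}
Let $\mathcal X,\mathcal Y$ be families of subsets of a finite set, and let $t>0$. Suppose that for every $X\in\mathcal X$ there are numbers $\ell_u\ge0$ with $\sum_u\ell_u^2\le1$ such that $\sum_{u\in X\triangle Y}\ell_u\ge t$ for all $Y\in\mathcal Y$. Then $\Prob(\mathcal X)\Prob(\mathcal Y)\le e^{-t^2/4}$ for the uniform measure.
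\end{Lemma}

Set
$$\beta=2L-2\log L+2\log(e/2),\qquad \kappa=L^{-1/3},\qquad \mu_a=\frac{n^a}{a!}2^{-\binom a2}.$$
For an integer $1\le a\le\beta+2$, define the {\it deficit} $\df(a)=\beta+3-a\ge1$. Note that $\beta+2<2L$. Since $a!\ge(a/e)^a$, we have $\log\mu_a\le\frac a2(\beta+1-a)+a\log(2L/a)$, and the last term is at most $(2L-a)\log e$. It follows that
\begin{equation}\label{mu}
\mu_a\le n^{\beta+1-a}L^{O(\df(a))}\le n^{2\df(a)}\qquad(1\le a\le\beta+2),
\end{equation}
and that $\mu_{\lfloor\beta\rfloor+3}\le n^{-1+o(1)}$. So $\alpha(\Gamma)\le\beta+2$ w.h.p.

\begin{Lemma}\label{intersect}
W.h.p., for all $a\le\beta+2$ and $b\ge0$, any two $a$-sets $A,B$ that each span at most $b$ edges of $\Gamma$ satisfy
$$\min\{|A\cap B|,|A\setminus B|\}<20\big(\df(a)+b/\sqrt L\big).$$
\end{Lemma}

\pf Write $d=\df(a)+b/\sqrt L\geq 1$. The statement is trivial unless $a\ge1.8L$ and $b\le L^2$. The expected number of such pairs with $|A\cap B|=i$ is at most $\mu_a(2L^2)^{2b}F_i$, where
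$$F_i=\binom ai\frac{n^{a-i}}{(a-i)!}2^{-\binom a2+\binom i2}.$$
If $i\le L$, then $F_i\le\mu_a(a^22^{i/2}/n)^i\le\mu_an^{-i/3}$. If $i>L$, then $F_i\le(an2^{-(a+i-1)/2})^{a-i}\le n^{-(a-i)/3}$. By (\ref{mu}), the expectation is at most $n^{4d-20d/3}\le n^{-2}$ when $\min\{i,a-i\}\ge20d$. There are $O(L^4)$ triples $(a,b,i)$. $\hfill\blacksquare$

\medskip
Call a graph $E$ on $[n]$ {\it admissible} if it has maximum degree at most $L^{10}$ and is edge-disjoint from some graph with the property in Lemma \ref{intersect}. For a set $I$, let $e_E(I)$ be the number of edges of $E$ inside $I$, and let $b_E(I)=\binom{|I|}2-e_E(I)$.

\begin{Lemma}\label{oldcount}
If $E$ is admissible and $a\le\beta+2$, then
$$\sum_{|I|=a,~e_E(I)>(2-\kappa)L^2}2^{-b_E(I)}\le nL^{O(\df(a))}.$$
\end{Lemma}

\pf We count the sets $I$ in the sum with $b_E(I)=b$. Some $v\in I$ has more than $(2-\kappa)L$ $E$-neighbors in $I$. Choose $v$ in $n$ ways and let $Z$ be the ball of radius $2$ around $v$ in $E$, so $|Z|\le L^{21}$. A vertex of $I\setminus Z$ is $E$-adjacent to no $E$-neighbor of $v$. Hence $y=|I\setminus Z|\le 2b/(3L)$, and for each $y$ there are at most $n^y\le2^{2b/3}$ choices for $I\setminus Z$.

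Let $\tau=\lceil20(\df(a-y)+b/\sqrt L)\rceil$. If $a-y\le\tau$, there are at most $|Z|^\tau$ candidates for $I\cap Z$. Otherwise fix $\tau$ vertices of $I\cap Z$. By admissibility, two candidates $A,B$ containing these vertices satisfy $|A\setminus B|<\tau$. In both cases the number of candidates is at most $(|Z|+1)^{3\tau}\le L^{O(\df(a))}2^{b/6}$. The lemma follows because $\sum_b(b+1)2^{-b/6}$ converges. $\hfill\blacksquare$

\section{Near-optimal colorings of a random graph}

Fix $0<\e\le1/2$ and let $q_0=\lceil\bar\chi(n)+n^{2/3}\rceil$. By Lemma \ref{chi}, $q_0\beta-n=(1+o(1))n/\ln n$. Let $G$ be a graph with $V(G)\subseteq[n]$ and $\alpha(G)\le\beta+2$. A {\it near-coloring} of $G$ is a family $\sigma$ of at most $q_0$ disjoint nonempty independent sets, again called classes, that cover at least $n-\e n/\ln n$ vertices. For $\cN\subseteq\sigma$, define its {\it mass}, {\it weight} and {\it slack} by
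$$m(\cN)=\frac1n\sum_{I\in\cN}|I|,\qquad \wt(\cN)=\frac{\ln n}n\sum_{I\in\cN}(\beta-|I|),\qquad \slk(\cN)=g(m(\cN))-\wt(\cN),$$
where $g(u)=u\ln(e/u)$ and $g(0)=0$. We have $g'(u)=\ln(1/u)$ and $g''\le-1$ on $(0,1]$. The definitions give
\begin{equation}\label{total}
\wt(\sigma)\le1+\e+o(1)\quad\text{and}\quad\sum_{I\in\sigma}\df(|I|)\le4n/L.
\end{equation}
Consequently, the classes of deficit more than $C$ have mass at most $8/C$, and the classes of any $\cN\subseteq\sigma$ contain $(m(\cN)+o(1))nL$ pairs of vertices in total. Let $E(\sigma)$ be the set of pairs lying inside a class of $\sigma$, and put
$$\dist(\sigma,\sigma')=|E(\sigma)\triangle E(\sigma')|/(nL).$$

Let $E$ be a graph on $[n]$. Relative to $E$, a pair of $E(\sigma)$ is {\it old} if it is an edge of $E$, and a vertex is {\it old} if it lies in an old pair. A class $I$ is {\it old} if $e_E(I)>(2-\kappa)L^2$, and {\it new} otherwise. In an old class, all but a proportion $o(1)$ of the pairs and of the vertices are old. Define
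$$\varphi(\sigma|E)=\slk(\cN)+t\sqrt L/n,$$
where $\cN$ is the family of new classes and $t$ is the number of old vertices lying in new classes. For a set $P$ of near-colorings, we use the same terms with $E=\bigcup_{\sigma'\in P}E(\sigma')$ and write $\varphi(\sigma|P)$.

\begin{definition}
A graph $G$ with $V(G)\subseteq[n]$ is good if

(G1) $\alpha(G)\le\beta+2$,

(G2) $\slk(\cN)\ge-2\e$ for every subfamily $\cN$ of a near-coloring,

(G3) $\sum_{i=1}^M\varphi(\sigma_i|\{\sigma_1,\ldots,\sigma_{i-1}\})\le2\e M$ for all near-colorings $\sigma_1,\ldots,\sigma_M$ with $M\le L^8$.
\end{definition}

Goodness is preserved by relabeling and by taking induced subgraphs, with $n$ kept fixed. In a good graph $\varphi\ge-2\e$ always holds, so (G3) with $M=2$ gives
\begin{equation}\label{two}
\varphi(\sigma|\{\sigma'\})\le6\e.
\end{equation}
By (G2), a constant upper bound on $\varphi$ also implies $t=o(n)$.

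\begin{Lemma}\label{good}
W.h.p.\ $\Gamma$ is good.
\end{Lemma}

\pf We may assume (G1) and the property in Lemma \ref{intersect}. Let $\mathcal C$ be the set of all families of at most $q_0$ disjoint nonempty subsets of $[n]$, each of size at most $\beta+2$, that cover at least $n-\e n/\ln n$ vertices. Its members satisfy (\ref{total}). For $k\le q_0$ we have $n^k/k!=e^{o(n)}$. So if a subfamily $\cN$ of a member of $\mathcal C$ has class sizes $a_1,\ldots,a_k$, then (\ref{mu}) and (\ref{total}) give
\begin{equation}\label{prod}
\frac1{k!}\prod_{i=1}^k\mu_{a_i}\le e^{n\wt(\cN)+o(n)}.
\end{equation}
We also use Stirling's formula in the form $(un)!=n^{un}e^{-ng(u)+o(n)}$ for $0\le u\le1$.

For (G2), put $\cO=\sigma\setminus\cN$ and $u=1-m(\cO)=m(\cN)+o(1)$. There are $e^{o(n)}$ possible lists $a_1,\ldots,a_k$ of class sizes for $\cO$. Each list contributes
$$\frac{n!}{(un)!\,k!}\prod_{i=1}^k\frac{2^{-\binom{a_i}2}}{a_i!}\le e^{n(\wt(\cO)-1+g(u))+o(n)}$$
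to the expected number of such families of independent sets. Hence w.h.p.\ all of them satisfy $\wt(\cO)\ge1-g(u)-\e/2$. As $\wt(\cN)=\wt(\sigma)-\wt(\cO)$, (G2) follows from (\ref{total}).

For (G3), we show that every admissible $E$ satisfies
\begin{equation}\label{step}
\sum_{\sigma\in\mathcal C}2^{-|E(\sigma)\setminus E|}e^{n\varphi(\sigma|E)}\le e^{\e n+o(n)}.
\end{equation}
For a new class $I$, let $\tau(I)$ be $|I|$ minus the number of components of $E[I]$. Then
$$e_E(I)\le\min\left\{\binom{\tau(I)+1}2,(2-\kappa)L^2\right\}\le(1-\kappa/5)L\tau(I).$$
Here the first bound is used when $\tau(I)+1\le(2-2\kappa/5)L$, and the second otherwise.

Order the $k'$ old classes and the $k$ new classes, and divide by $k'!\,k!$. Fix the sizes of the old classes and the values $(a_i,\tau_i)$ of $(|I|,\tau(I))$ for the new ones. There are $e^{o(n)}$ ways to do so, and each determines $u=m(\cN)$ and $\slk(\cN)$. By Lemma \ref{oldcount} and (\ref{total}), the old classes contribute a factor of at most $n^{k'}L^{O(n/L)}/k'!=e^{o(n)}$.

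Let $U$ be the set of vertices outside the old classes and let $\tau=\sum\tau_i$. Then $|U|\le un+\e n/\ln n$, so $|U|!\le(un)!\,e^{\e n}$. Also $t\le2\tau$. To choose the new classes, first choose one vertex from each of their components. There are at most
$$\frac{|U|!}{\tau!\prod(a_i-\tau_i)!}\le\frac{|U|!\,(2L)^\tau}{\tau!\prod a_i!}$$
ways. Then add the other $\tau$ vertices one at a time, each as an $E$-neighbor of a vertex already in its class, in at most $(2L^{11})^\tau$ ways. Put $\Lambda=4L^{12}e^{2\sqrt L}n^{1-\kappa/5}=o(n)$. Including the factor $e^{t\sqrt L}$, the new classes contribute at most
$$\frac{\Lambda^\tau}{\tau!}\cdot\frac{|U|!}{k!}\prod_{i=1}^k\frac{2^{-\binom{a_i}2}}{a_i!}\le e^{-n\slk(\cN)+\e n+o(n)},$$
by (\ref{prod}) and $\Lambda^\tau/\tau!\le e^\Lambda$. This proves (\ref{step}).

For $(\sigma_1,\ldots,\sigma_M)\in\mathcal C^M$, let $E_i=\bigcup_{j<i}E(\sigma_j)$. All classes of the sequence are independent in $\Gamma$ with probability $\prod_i2^{-|E(\sigma_i)\setminus E_i|}$. Sum $\exp(n\sum_i\varphi(\sigma_i|E_i))$ over the sequences whose classes are independent and whose graphs $E_i$ are all admissible. By (\ref{step}), applied to $\sigma_M,\ldots,\sigma_1$ in turn, this sum has expectation at most $e^{(\e+o(1))nM}$. A sequence violating (G3) has all $E_i$ admissible and contributes more than $e^{2\e nM}$. Markov's inequality completes the proof. $\hfill\blacksquare$

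\medskip
Fix $0<\lambda<1/10$ and put $\gamma=\lambda^2/32$. Given a near-coloring $\sigma$, let $a$ be the least size such that $\df(a)\le16/\lambda$ and the classes of size $a$ have mass at least $\gamma$. Such a size exists, since the classes of deficit more than $16/\lambda$ have mass at most $\lambda/2$. We call the classes of size $a$ the {\it $\lambda$-layer} of $\sigma$. The classes of size less than $a$ have mass at most $\lambda/2+16\gamma/\lambda=\lambda$. Let $\cov(\sigma|P)$ be the proportion of the vertices of the layer that are old relative to $P$. This quantity is subadditive in $P$. The next lemma says that a partly old layer is expensive.

\begin{Lemma}\label{layer}
Let $\zeta=\gamma^2/2000$ and $\e\le\zeta/40$. In a good graph, suppose that $\varphi(\sigma|P)\le\zeta$ and $\cov(\sigma|P)\ge1/20$. Then at least $9/10$ of the vertices of the layer, and of the pairs inside its classes, are old. Moreover, if $P=\{\sigma'\}$, then the assumption on $\varphi$ always holds, and $\dist(\sigma,\sigma')<5\lambda$.
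\end{Lemma}

\pf Put $\xi=\gamma/25$ and $u=m(\cN)$. Since $t=o(n)$, the old classes of the layer have mass at least $\xi$. Suppose that the new classes of size at least $a$ also have mass at least $\xi$. Choose a family $\cA$ of such new classes and a family $\cB$ of old classes of the layer, each of mass $\xi+o(1)$. The ratio of weight to mass for a class of size $b$ is $(\beta-b)(\ln n)/b$. It decreases with $b$ and is bounded at $b=a$. So $\wt(\cA)\le\wt(\cB)+o(1)$, and (G2) gives
\[\begin{split}
-4\e\le\slk(\cN\setminus\cA)+\slk(\cN\cup\cB)&\le g(u-\xi)+g(u+\xi)-2\wt(\cN)+o(1)\\
&\le2\slk(\cN)-\xi^2+o(1).
\end{split}\]
Hence $\slk(\cN)\ge\gamma^2/1250-2\e-o(1)>\zeta$, a contradiction.

Therefore at least $24/25$ of the classes of the layer are old, which gives the first assertion, and $m(\cN)\le\lambda+\xi\le2\lambda$. If $P=\{\sigma'\}$, then $\varphi\le\zeta$ by (\ref{two}), and $|E(\sigma)\setminus E(\sigma')|\le(2\lambda+o(1))nL$. Both $E(\sigma)$ and $E(\sigma')$ have size $(1+o(1))nL$, so $\dist(\sigma,\sigma')\le4\lambda+o(1)$. $\hfill\blacksquare$

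\section{The proof of Theorem \ref{drop}}

Fix $0<\rho\le1/2$ and define constants, in this order, by
$$\lambda_1=\frac{e^{-130/\rho}}6,\quad \gamma_1=\frac{\lambda_1^2}{32},\quad \eta=\frac{\gamma_1}{12},\quad\lambda_2=\frac\eta5,\quad\gamma_2=\frac{\lambda_2^2}{32},\quad \e=\frac{\gamma_2^2}{80000},\quad c=\frac{\gamma_2}{12}.$$
Goodness refers to this $\e$, and Lemma \ref{layer} applies with both $\lambda_1$ and $\lambda_2$. A family of colorings is {\it separated} if any two of its members have distance at least $\eta$. If $q\le q_0$, then every $q$-coloring of a good graph with at least $n-L^2$ vertices is a near-coloring.

\subsection{Finding many separated colorings}

\begin{Lemma}\label{many}
Let $V\subseteq[n]$ with $|V|\ge n-L^2$, and let $q\le q_0$, $r\le L^2$ and $Q$ be positive integers. Let $\cE$ be the set of good $q$-colorable graphs $G$ on $V$ such that no $G-R$ with $|R|=r$ has a separated family of $Q$ $q$-colorings. Then a uniformly random graph on $V$ lies in $\cE$ with probability at most $Qn^{1-(1-\rho)r}$.
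\end{Lemma}

\pf Put $\theta=n^{-(1-\rho)r}$ and $C_0=100/\rho$, and suppose that $\Prob(\cE)>nQ\theta$. Let $k$ be the largest multiple of $r$ not exceeding $\e n/(2\ln n)$. Fix a $k$-set $K\subseteq V$ and split it into $r$-sets $R_1,\ldots,R_{k/r}$. In a given coloring, call $v\in K$ {\it solitary} if its class has deficit at most $C_0$ and contains no other vertex of $K$.

Relabel a graph of $\cE$, together with a $q$-coloring of it, by a random permutation of $V$. A given $v\in K$ fails to be solitary with probability at most $8/C_0+2\e+o(1)\le\rho/8$. As $\cE$ is invariant under relabeling, Markov's inequality gives $\cE_1\subseteq\cE$ with $\Prob(\cE_1)\ge\Prob(\cE)/2$ such that each $G\in\cE_1$ has a $q$-coloring $\sigma_G$ with at least $(1-\rho/4)k$ solitary vertices.

For each $i$ and each graph $B=G-R_i$ with $G\in\cE_1$, fix a maximal separated family of $q$-colorings of $B$. It has fewer than $Q$ members. Assign each $G\in\cE_1$ extending $B$ to a member at distance less than $\eta$ from the restriction of $\sigma_G$. The graphs with the same $B$ and the same member form an {\it $i$-cell}. Now repeatedly delete from $\cE_1$ the remaining graphs of a cell whenever they form a proportion at most $\theta$ of all extensions of its graph $B$ to $V$. The total probability deleted is at most $kQ\theta<\Prob(\cE_1)$. So a nonempty set $\cE_2$ remains, in which every nonempty cell has proportion more than $\theta$.

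Take $G_0\in\cE_2$ and let $\sigma_0$ be the restriction of $\sigma_{G_0}$ to $V\setminus K$. In a graph on $V$, call $v\in K$ {\it wild} if it has fewer than $(2-\kappa)L$ non-neighbors in each class of $\sigma_0$. A vertex with a random neighborhood fails to be wild with probability at most $n(2L)^{\kappa L}2^{-(2-\kappa)L}=n^{-1+o(1)}$. Thus, among the extensions of any graph on $V\setminus R_i$, the proportion with fewer than $\rho r/2$ wild vertices in $R_i$ is at most
$$2^rn^{-(1-o(1))(1-\rho/2)r}<\theta.$$
So for $i=1,\ldots,k/r$ we can choose $G_i\in\cE_2$ in the $i$-cell of $G_{i-1}$ with at least $\rho r/2$ wild vertices in $R_i$. These vertices stay wild in all later steps.

Let $\sigma_i$ be the restriction of $\sigma_{G_i}$ to $V\setminus K$. Since $G_i-K=G_0-K$, every $\sigma_i$ is a near-coloring of the good graph $G_0$. By the definition of a cell, $\dist(\sigma_{i-1},\sigma_i)<2\eta$.

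\begin{Claim}\label{stay}
$\dist(\sigma_0,\sigma_i)<5\lambda_1$ for all $i$.
\end{Claim}

\pf Let $x_i$ be the proportion of the pairs inside classes of the $\lambda_1$-layer of $\sigma_0$ that lie in $E(\sigma_i)$. Then $x_0=1$ and $|x_i-x_{i-1}|\le2\eta/\gamma_1+o(1)<1/4$. If $x_{i-1}\ge9/10$, then $\cov(\sigma_0|\{\sigma_i\})\ge x_i>1/2$. Lemma \ref{layer} then gives $x_i\ge9/10$ and $\dist(\sigma_0,\sigma_i)<5\lambda_1$. The claim follows by induction. $\hfill\square$

\medskip
Let $\cN$ be the family of new classes of $\sigma_{k/r}$ relative to $\{\sigma_0\}$. By (\ref{two}), $\slk(\cN)\le6\e$, and these classes contain only $o(n)$ old vertices and hence $o(nL)$ old pairs. So $m(\cN)\le6\lambda_1$ by Claim \ref{stay}.

In the last graph $G_{k/r}$, at least $\rho k/4$ vertices $v$ are both wild and solitary. Removing each such $v$ from its class gives distinct classes of $\sigma_{k/r}$, which form a family $\cA$. An old class shares more than $(2-\kappa)L$ vertices with one class of $\sigma_0$, so wildness implies $\cA\subseteq\cN$. The classes of $\cA$ have deficit at most $C_0+1$. Hence $m(\cA)\ge\rho\e/3$ and $\wt(\cA)\le C_0m(\cA)$. By the concavity of $g$ and (G2),
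$$\slk(\cN)\ge\slk(\cN\setminus\cA)+m(\cA)\Big(\ln\frac1{6\lambda_1}-C_0\Big)\ge-2\e+\frac{\rho\e}3\cdot\frac{30}\rho=8\e,$$
a contradiction. $\hfill\blacksquare$

\subsection{Exchanging the deleted vertices}

In this subsection, $\cov$ refers to the $\lambda_2$-layer.

\begin{Lemma}\label{few}
Let $\Sigma$ be a separated family of near-colorings of a good graph, and let $P\subseteq\Sigma$ with $1\le|P|=M\le L^8$. Then at most $M^{10}$ members $\sigma$ of $\Sigma$ have $\cov(\sigma|P)\ge1/2$.
\end{Lemma}

\pf By Lemma \ref{layer}, $\cov(\sigma|\{\sigma'\})<1/20$ for distinct $\sigma,\sigma'\in\Sigma$. This settles the case $M\le10$. Let $P$ be a smallest counterexample, so $M>10$. Split $P$ into two parts of size at most $\lceil M/2\rceil$. For one of them, say $P'$, more than $M^{10}/2$ members satisfy $\cov(\sigma|P')\ge1/4$.

We add $\lfloor M/4\rfloor$ of these members to $P'$, one at a time. The current set $P''$ always has size at most $0.8M$. By minimality, at most $(0.8M)^{10}<M^{10}/2$ members have $\cov(\sigma|P'')\ge1/2$. So the next member can be chosen with $1/4\le\cov(\sigma|P'')<1/2$, and then $\varphi(\sigma|P'')>\gamma_2^2/2000=40\e$ by Lemma \ref{layer}. For the sequence consisting of $P'$ followed by the added members, the sum in (G3) is at least $40\e\lfloor M/4\rfloor-2\e M>2\e M$, a contradiction. $\hfill\blacksquare$

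\begin{Lemma}\label{swap}
W.h.p.\ the following holds for all $q\le q_0$ and all $Z\subseteq[n]$ with $|Z|=z\le L^2$. If $\Gamma-Z$ has a separated family of at least $L^{90}c^{-z}$ $q$-colorings, then $\Gamma-W$ is $q$-colorable for a proportion at least $c^z$ of the $z$-sets $W$.
\end{Lemma}

\pf A family of colorings is {\it diffuse at $w$} if the class of $w$ always has size at most $2L$, and each other vertex lies in that class in a proportion at most $L^{-5}$ of the colorings.

\begin{Claim}\label{one}
W.h.p.\ the following holds whenever $|Z|\le L^2$, $v\in Z$, $w\notin Z$, $q\le q_0$ and $1\le Q\le2^{L^3}$. If $\Gamma-Z$ has a separated family of $Q$ $q$-colorings that is diffuse at $w$, then $\Gamma-((Z\setminus\{v\})\cup\{w\})$ has a separated family of at least $Q/2$ $q$-colorings.
\end{Claim}

\pf Fix $Z,v,w,q,Q$ and condition on $B=\Gamma-(Z\cup\{w\})$. For $X\subseteq V(B)$, let $B_X$ be $B$ together with a new vertex whose neighborhood is $X$. Let $\mathcal X$ consist of those $X$ for which $B_X$ has a separated family of $Q$ $q$-colorings that is diffuse at the new vertex. Let $\mathcal Y$ consist of those $Y$ for which $B_Y$ has no separated family of at least $Q/2$ $q$-colorings.

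Take $X\in\mathcal X$ with such a family, and let $\ell_u$ be the proportion of its members in which $u$ shares a class with the new vertex. Then $\ell_u=0$ for $u\in X$, and $\sum\ell_u^2\le2L^{-4}$. If $Y\in\mathcal Y$, then more than half of the members are not proper colorings of $B_Y$. Hence $\sum_{u\in Y\setminus X}\ell_u>1/2$. After rescaling, Lemma \ref{tal} gives $\Prob(\mathcal X)\Prob(\mathcal Y)\le e^{-L^4/32}$. The neighborhoods of $w$ and $v$ in $B$ are independent and uniform, so this bounds the probability of failure. There are only $2^{O(L^3)}$ choices of $Z,v,w,q,Q$. $\hfill\square$

\medskip
Assume that $\Gamma$ is good and satisfies Claim \ref{one}. Let $\Sigma$ be a separated family of $Q$ $q$-colorings of $\Gamma-Z$, where $L^{90}\le Q\le2^{L^3}$. Call a pair {\it heavy} if it lies in $E(\sigma)$ for at least $L^{-6}Q$ members $\sigma$. A random sample of $L^8$ members misses some heavy pair with probability at most $n^2e^{-L^2}<1$. So there is $P\subseteq\Sigma$ with $1\le|P|\le L^8$ whose members contain all heavy pairs.

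By Lemma \ref{few}, at least $2Q/3$ members $\sigma$ have $\cov(\sigma|P)<1/2$. Each of them has at least $\gamma_2n/2$ vertices that lie in no heavy pair of $E(\sigma)$. By double counting, at least $\gamma_2n/6$ vertices $w$ have this property in at least $\gamma_2Q/6$ members. For each such $w$ these members form a family diffuse at $w$, since $6L^{-6}/\gamma_2\le L^{-5}$. By Claim \ref{one}, any $v\in Z$ can therefore be replaced by any one of at least $cn$ vertices $w\notin Z$, keeping a separated family of at least $cQ$ $q$-colorings.

Start with $\lceil L^{90}c^{-z}\rceil$ colorings and replace the $z$ original vertices of $Z$ in turn, discarding surplus colorings. We obtain at least $(cn)^z$ sequences of distinct vertices $w_1,\ldots,w_z$ for which $\Gamma-\{w_1,\ldots,w_z\}$ is $q$-colorable. $\hfill\blacksquare$

\subsection{Restoring the deleted vertices}

\begin{Lemma}\label{plant}
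Fix $C>0$, $0<\delta<1$ and a positive integer $j$, and let $L\le a\le(2-\delta)L$ be an integer. There is an integer $t_0=t_0(C,j)$ such that w.h.p.\ the following holds for all $q$. If $\Gamma-W$ is $q$-colorable for a proportion at least $n^{-C}$ of the $ja$-sets $W$, then $\Gamma-T$ is $(q+j)$-colorable for some $T$ with $|T|\le t_0$.
\end{Lemma}

\pf Put $u=\lceil2C\rceil+3$, and fix an optimal coloring of every graph on $[n]$. Choose disjoint $a$-sets $A_1,\ldots,A_j$ uniformly at random, independently of $\Gamma$. Let $\Gamma'$ be obtained by deleting all edges inside each $A_i$, and let $\sigma$ be the fixed coloring of $\Gamma'$. Call $A_i$ {\it bad} if all classes of $\sigma$ have size at most $L^2$ and $A_i$ contains $u$ disjoint pairs of $E(\sigma)$.

To estimate the probability of this event, condition on the other sets and write $A=A_i$. Then $\sigma$ is a function of the graph $\Gamma_A$ obtained by deleting only the edges inside $A$. So we can assign to every graph $G$ a family $\cU(G)$ of at most $(nL^2)^u$ sets of size $2u$, such that $A$ is bad only if it contains a member of $\cU(\Gamma_A)$. Let $U$ be a random $2u$-subset of $A$. Given $U$, the law of $\Gamma_A$ has density
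$$f_U(G)=2^{\binom a2}\,\Prob(A\text{ is independent in }G~|~U)$$
with respect to the law of $\Gamma$. If $A,A'$ are independent choices containing $U$, then
$$\E f_U(\Gamma)^2=\E\,2^{\binom{|A\cap A'|}2}\le2^{2u^2}\sum_{b\ge0}\left(\frac{2a^24^u2^{a/2}}n\right)^b=O(1).$$
The set $U$ is uniform among $\Omega(n^{2u})$ sets. So the Cauchy--Schwarz inequality gives
$$\Prob(U\in\cU(\Gamma_A))=\E\big[f_U(\Gamma)1_{U\in\cU(\Gamma)}\big]=O\big(\Prob(U\in\cU(\Gamma))^{1/2}\big)\le n^{-u/2+o(1)}.$$
Hence some $A_i$ is bad with probability at most $j\binom a{2u}n^{-u/2+o(1)}\le n^{-C-1}$.

By Markov's inequality, w.h.p.\ the conditional probability of this event given $\Gamma$ is less than $n^{-C}$. Assume this and $\alpha(\Gamma)\le2L$, so that $\alpha(\Gamma')\le L^2$. Under the hypothesis of the lemma we can choose the $A_i$ so that none is bad and $\Gamma-\bigcup A_i$ is $q$-colorable. Then $\sigma$ has at most $q+j$ classes. In each $A_i$, delete the vertices of a maximal set of disjoint pairs of $E(\sigma)$. This deletes at most $2uj$ vertices, and $\sigma$ colors the rest of $\Gamma$ properly. $\hfill\blacksquare$

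\medskip
We now prove Theorem \ref{drop}. Let $j=\lceil x\rceil+1$, fix $0<\delta<1/2$ and take $\rho=\delta/(2x+2)$. Put
$$a=\lfloor(2-\delta)\log N\rfloor,\qquad z=\lceil(x+\delta)\log N\rceil,\qquad y=ja-z-\lfloor\delta\log N\rfloor>0.$$
Given $N\le h<2N$, let $n=h+ja-z$, so that $L=\log N+O(1)$. Let $H$ be the subgraph of $\Gamma=G(n,1/2)$ induced by $[h]$, and put $D=D_{\cF_h}(H)$. Let $Y$ be a uniformly random subset of $[n]$ of size $\lfloor\delta\log N\rfloor$, independent of $\Gamma$.

\begin{Claim}\label{compare}
W.h.p.\ $\chi(\Gamma-Y)\le\chi(H)-D+j$.
\end{Claim}

\pf W.h.p.\ $\Gamma$ is good and $\chi(\Gamma)+j\le q_0$. With probability $1-O(h^{-2})$, every $S$ with $H[S]\in\cF_h$ has size $s\le x\log h+2$. For a fixed $S$, the graphs $H[S]$ and $H-S$ are independent. Apply Lemma \ref{many} to $H-S$ with $r=z-s$ and $Q=\lceil2^{L^{3/2}}\rceil$. The probability that $H-S\in\cE$ for some $q\le q_0$ and some such $S$, including $S=\emptyset$, is at most
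$$\sum_{s\le x\log h+2}n^{xL-s+2}\cdot q_0\cdot Qn^{1-(1-\rho)(z-s)}\le n^{xL-(1-\rho)z+o(L)}\le n^{-\delta L/3}.$$
Take $S$ attaining $D$, and let $q=\chi(H)-D$. It follows that w.h.p.\ we can delete $z$ vertices of $H$ and obtain a graph with a separated family of $Q$ $q$-colorings. This graph is $\Gamma-Z$ for a set $Z$ of size $ja$. By Lemma \ref{swap}, $\Gamma-W$ is $q$-colorable for a proportion at least $c^{ja}\ge n^{-C}$ of the $ja$-sets $W$, where $C=2j\log(1/c)$. By Lemma \ref{plant}, $\Gamma-T$ is $(q+j)$-colorable for some $T$ with $|T|\le t_0$.

We now repeat the first two steps with $T$ in place of $S$. Apply Lemma \ref{many} with $r=2t_0+8$ and $Q=n$, for every set $T$ of size at most $t_0$ and every number of colors up to $q_0$. The total probability of failure is at most $(n+1)^{t_0}\cdot n^3\cdot n^{-t_0-4}=O(1/n)$. By Lemma \ref{swap}, w.h.p.\ there is $1\le z'\le3t_0+8$ such that $\Gamma-W$ is $(q+j)$-colorable for a proportion at least $c'=c^{3t_0+8}$ of the $z'$-sets $W$. This time the proportion is a constant. Expose $Y$ in blocks of $z'$ vertices. Given the earlier blocks, each block is such a set $W$ with probability at least $c'-o(1)$. There are $\Omega(L)$ blocks, so w.h.p.\ $Y$ contains such a set. $\hfill\square$

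\medskip
The graph $\Gamma-Y$ is distributed as $G(h+y,1/2)$. We always have $\chi(\Gamma-Y)\le\chi(H)+O(L)$ and $D\le h$, and $D=O(L)$ with probability $1-O(h^{-2})$. So taking expectations in Claim \ref{compare} gives
$$\E D\le j-\big(\bar\chi(h+y)-\bar\chi(h)\big)+o(1),$$
uniformly for $N\le h<2N$. By Lemma \ref{chi},
\begin{equation}\label{tele}
\frac1N\sum_{h=N}^{2N-1}\big(\bar\chi(h+y)-\bar\chi(h)\big)=\frac1N\sum_{i=0}^{y-1}\big(\bar\chi(2N+i)-\bar\chi(N+i)\big)=\frac{y}{2\log N}+o(1).
\end{equation}
The right side is $j-x/2-(j/2+1)\delta+o(1)$. Since $\delta$ is arbitrary, Theorem \ref{drop} follows. $\hfill\blacksquare$

\section{The proof of Theorem \ref{main}}

From now on $n$ is again the order of the host graph. Let $H=G(h,1/2)$ and $\ell=\log h$. Decreasing $\omega$ only strengthens the theorem, so we assume $\omega\le\ell/2$. With probability $1-o(1)$ we have $\alpha(H)<2\ell$.

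\subsection{Decomposition family of $H$}

Fix $\delta>0$ so small that $\psi=\delta\log(8e/\delta)<1/2$. Let $\cF_h$ consist of the graphs with at most $4\ell$ vertices and at most $\delta\ell^2$ edges. On a given vertex set there are at most $(8e/\delta)^{\delta\ell^2}=h^{\psi\ell}$ such graphs. Since $2s-s^2/(2\ell)\le2\ell$, the expected number of $s$-sets inducing one of them is at most
\begin{equation}\label{sparse}
h^{s+\psi\ell}2^{-\binom s2}\le h^{(2+\psi)\ell+2-s}\qquad(s\le 4\ell).
\end{equation}
So Theorem \ref{drop} applies with $x=2+2\psi$. Deleting a class of an optimal coloring shows that $D_{\cF_h}(H)\ge1$ with probability $1-o(1)$. Therefore the average of $\Prob(D_{\cF_h}(H)\ge2)$ over $N\le h<2N$ is at most $\psi+o(1)$. Also, by (\ref{sparse}), with probability $1-o(1)$ every set of $\lfloor4\ell\rfloor$ vertices spans more than $\delta\ell^2$ edges.

Next apply Theorem \ref{drop}, with $x=2\delta$, to the family of all graphs with at most $\delta\ell$ vertices. It shows that the average probability that deleting some $\delta\ell$ or fewer vertices lowers $\chi(H)$ is at most $\delta+o(1)$.

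Both $\delta$ and $\psi$ can be made arbitrarily small, and $5/\omega\to0$. So the following two properties fail with average probability $o(1)$.

\smallskip
(a) Every $S$ with $\chi(H-S)\le\chi(H)-2$ has a subset of at most $4\ell$ vertices spanning more than $5\ell^2/\omega$ edges.

(b) $\chi(H-S)=\chi(H)$ whenever $|S|\le\ell/\omega$.

\smallskip\noindent
A nonnegative sequence whose averages over the intervals $[N,2N)$ tend to zero also tends to zero along a set of density $1$. Let $\mathcal D$ be such a set for the failure probabilities. Fix a graph $H$ satisfying (a), (b) and $\alpha(H)<2\ell$, and let $p=\chi(H)-1$.

Part (3) follows from (b), since deleting an end of an edge also deletes the edge. Now suppose that adding a graph $M$ inside one part of $T_p(n)$ creates a copy of $H$. Let $S$ be the set of vertices of $H$ placed in that part. Then $\chi(H-S)\le p-1$, so (a) shows that
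\begin{equation}\label{dense}
M\text{ has a subgraph with at most }4\ell\text{ vertices and more than }5\ell^2/\omega\text{ edges}.
\end{equation}
This proves part (2).

\subsection{Lower bound of $ex(n,H)$}

Let $v=\lfloor4\ell\rfloor$, $k=\lfloor5\ell^2/\omega\rfloor+1$ and $n_1=\lceil n/p\rceil$. Take a random graph on $n_1$ vertices with edge probability $n_1^{-v/k}$. The expected number of its subgraphs with $v$ vertices and $k$ edges is bounded as $n\to\infty$. Deleting an edge from each, we obtain a graph $M$ with $\Omega(n^{2-v/k})$ edges that violates (\ref{dense}). Adding $M$ inside a largest part of $T_p(n)$ therefore gives an $H$-free graph. Since $v/k<4\omega/(5\ell)$, for large $n$ we have
$$ex(n,H)\ge e(T_p(n))+n^{2-\omega/\ell}.$$

\subsection{Upper bound of $ex(n,H)$}

Every class of an optimal coloring of $H$ has size at most $\alpha(H)<2\ell$. By Theorem \ref{upper}, for large $n$ we have
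$$ex(n,H)\le e(T_p(n))+O\big(n^{2-1/\alpha(H)}\big)\le e(T_p(n))+n^{2-1/(2\ell)}.$$
This proves part (1) and finishes the proof of Theorem \ref{main}. $\hfill\blacksquare$

\section{Remarks on Theorem \ref{main}}

The function $\omega$ in part (1) cannot be replaced by a constant. To see this, fix $0<d<1$ and let $s=\lfloor d\log N\rfloor$ and $N\le h<2N$. Obtain $H_A$ from $H=G(h,1/2)$ by deleting the edges inside a random $s$-set $A$. As in the proof of Lemma \ref{plant}, the density of the law of $H_A$ has variance
$$\E\,2^{\binom{|A\cap A'|}2}-1\le\sum_{b\ge2}\big(2s^22^{s/2}/h\big)^b=o(1/h).$$
So the laws of $H_A$ and $H$ have total variation distance $o(1)$. Since $\chi(H)$ has variance $O(h)$, the Cauchy--Schwarz inequality also gives $\E\chi(H_A)=\bar\chi(h)+o(1)$.

Now $\chi(H_A)-\chi(H-A)$ is $0$ or $1$. It equals $1$ with probability $\bar\chi(h)-\bar\chi(h-s)+o(1)$, whose average over $h$ is $d/2+o(1)$ as in (\ref{tele}). In that case $A$ is a class of an optimal coloring of $H_A$. By Theorem \ref{upper}, on average a proportion at least $d/2-o(1)$ of the graphs $H$ on $[h]$ satisfy
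$$ex(n,H)\le e(T_p(n))+O\big(n^{2-1/(d\log h)}\big).$$
For a constant $\omega$ and $d<1/\omega$, these graphs violate the lower bound in part (1).

We have not proved Theorem \ref{main} for every large $h$. The exceptional orders arise only from the averaging in (\ref{tele}). They would disappear if $\bar\chi(h+y)-\bar\chi(h)=y/(2\log h)+o(1)$ held for all $h$ and all $y=O(\log h)$. We expect this to be true.

\end{document}
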